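\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pm}{\mathbf P}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathfrak D}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\I}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{Statistics for all $p$-rank strata of Artin-Schreier covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
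We find the limiting distribution of the number of points on an Artin-Schreier cover of genus $\g$ and $p$-rank $s$ over a fixed field $\F_q$ of odd characteristic, however $s$ varies as $\g\to\infty$. There is a phase transition at $s=2\g/p$. Above it the number of points fluctuates. Below it, provided $s\to\infty$, almost every cover has exactly $q^k+1$ points over $\F_{q^k}$ for each fixed $k$. In every stratum we also prove the Gaussian law for the number of zeta zeroes in an interval, with the best possible relative error, for deviations up to any constant multiple of the variance. The transition produces a secondary term in that variance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The zeta function of a curve over a finite field records its point counts over all extensions of the base field, and by Weil's theorem its zeroes lie on a circle. For a curve drawn at random from a family, the point counts and the zeroes become random variables. When the field grows, their laws are dictated by monodromy. When the field is fixed and the genus grows, each family needs its own study. For hyperelliptic curves, Kurlberg and Rudnick \cite{KR} treated the points and Faifman and Rudnick \cite{FR} treated the zeroes.

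The moduli space $\AS_\g$ of Artin-Schreier covers of genus $\g$ is the union of strata $\AS_{\g,s}$ indexed by the $p$-rank $s$, whose geometry was described by Pries and Zhu \cite{PZ}. The statistics for $s=0$ were obtained in \cite{Ent,BDFLS}. Bucur, David, Feigon and Lal\'in \cite{BDFL} considered the ordinary stratum $s=\g$, the stratum $s=p-1$, families with a prescribed factorization type, and the whole family. They computed average point counts and proved a central limit theorem for the zeroes. Later work deals with local statistics of the zeroes for $s=0$ and $s=\g$ \cite{EP} and with the sizes of the strata \cite{San,Ray}. To our knowledge, the point counts have not been determined when both $s$ and $\g-s$ grow. The aim of this paper is to extend both main theorems of \cite{BDFL} to every stratum, and to extend the second to large deviations.

Fix $\F_q$ of odd characteristic $p$. A \emph{prime} $P$ is a closed point of $\mathbb P^1$ over $\F_q$, and $|P|=q^{\deg P}$. An Artin-Schreier cover is a curve
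\[C_f:\ y^p-y=f(x),\qquad f\in\F_q(x)\setminus\F_q,\]
together with the map $x$ and the automorphism $y\mapsto y+1$, where every pole of $f$ has order prime to $p$. The polar divisor $\D=\sum d_PP$ of $f$ depends only on the cover. Put
\[r=\sum_{P\mid\D}\deg P,\qquad \Delta=\sum_{P\mid\D}(d_P+1)\deg P.\]
Then $s=(p-1)(r-1)$ and $2\g=(p-1)(\Delta-2)$; see \cite{PZ}. (Our $r$ and $\Delta$ exceed those of \cite{BDFL} by one.) We locate a stratum by the integers
\[e=\Delta-2r=\frac{2(\g-s)}{p-1},\qquad M=\Delta-pr=\frac{2\g-ps}{p-1}-(p-2).\]
All strata are assumed to have $\F_q$-points, and the $\F_q$-isomorphism classes of covers in a stratum are given equal probability.

Let $N_k=\#C_f(\F_{q^k})$, and let $U_u$ be the probability that a given prime of degree $u$ is not a pole. Given the poles, the other primes of bounded degree split independently with probability $1/p$, up to an exponentially small error (Lemma \ref{equi}). So the limiting law of $(N_1,\dots,N_k)$ is determined by the law of the set of poles of degree at most $k$. In particular, for fixed $k$ the average of $N_k$ is
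\begin{equation}\label{mean}
\begin{cases}q^k+1&p\nmid k,\\[1mm]
\displaystyle q^k+1+(p-1)\sum_{\alpha\in\mathbb P^1(\F_{q^{k/p}})}U_{\deg\alpha}+O_k\big(q^{-\g/(4p)}\big)&p\mid k.\end{cases}
\end{equation}

\begin{thm}\label{points} Consider the strata $\AS_{\g,s}(\F_q)$ as $\g\to\infty$.
\begin{enumerate}
\item Suppose that $e\to\infty$ and $M\to-\infty$. Up to an error $O(1/\min(e,|M|))$, the primes in any fixed finite set are poles independently, with
\[U_u=\frac{q^u}{q^u+p-1}.\]
\item Suppose that $M>0$. Uniformly in $k\ge1$, with probability $1-O\big(q^{2k}/\sqrt{\min(r,M)}\big)$ every prime of degree at most $k$ is a pole, and hence
\begin{equation}\label{frozen}N_i=q^i+1\quad\text{for all }i\le k.\end{equation}
\item Suppose that $M\to\infty$ and $r\ge\sqrt M\log^2M$. Then for fixed $u$
\[U_u\sim\frac{uq^{2u}}{(q^u-1)\sum_{j=0}^{p-2}q^{-ju/p}}\sqrt{\frac{2p}{M\log_qM}}.\]
The probability of \eqref{frozen} tends to $1$ if $k-\frac14\log_q(M\log M)\to-\infty$, and to $0$ if this difference tends to $+\infty$.
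\item If $e$ is fixed or $M$ is fixed, the poles of bounded degree have the explicit limit law of Corollary \ref{cross}. If $r$ and $M\bmod p$ are fixed, they have the limit law of Proposition \ref{bounded}. In particular, for $r\le q+1$ and $p\mid k$ the average of $N_k$ is
\[q^k+1+(p-1)(q^{k/p}+1-r)+O_k(1/\g).\]
\end{enumerate}
\end{thm}

Every sequence of strata with $\g\to\infty$ has a subsequence whose limit law is given by (1), (2) or (4), so the list is complete. If $s/\g\to\alpha$, then (1) applies for $2/p<\alpha<1$, while (2) and (3) apply for $0<\alpha<2/p$.

\begin{rem}
The case $e=0$ recovers the main term of \cite[Theorem 1.1(1)]{BDFL}. The case $r=2$ corrects \cite[Theorem 1.1(3)]{BDFL} for odd $k$. The argument there gives equal weight to two rational poles and to two conjugate poles. Conjugate poles must have equal orders, however, and they occur with probability $O(1/\g)$.
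\end{rem}

We turn to the zeroes. Write the numerator of the zeta function of $C_f$ as $\prod_{j=1}^{2\g}(1-\sqrt q\,e^{2\pi i\theta_j}u)$. For an interval $\I$ with endpoints $\alpha_1<\alpha_2\le\alpha_1+1$, let $N_\I(C_f)$ be the number of $\theta_j$ lying in $\I$ modulo $1$. Put $\nu=\max(0,\min(r,M))$ for a stratum and $\nu=0$ for the whole family $\AS_\g$. Define
\begin{equation}\label{sigma}
w_k=\frac{\sin2\pi k\alpha_2-\sin2\pi k\alpha_1}{\sqrt k},\qquad
\sigma_\I^2=\frac{p-1}{\pi^2}\sum_{\log(2+\nu)<k\le\g}w_k^2 .
\end{equation}
Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{zeroes}
Fix $A\ge1$. Let the family be any stratum $\AS_{\g,s}(\F_q)$ or all of $\AS_\g(\F_q)$. If $\sigma_\I$ is sufficiently large, then for $0\le x\le A\sigma_\I$ and either sign,
\[\Prob\Big(\pm\big(N_\I(C_f)-2\g|\I|\big)\ge x\sigma_\I\Big)=(1-\Phi(x))\exp\left(O\Big(\frac{1+x}{\sigma_\I}\Big)\right).\]
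The threshold for $\sigma_\I$ and the implied constant depend only on $q$ and $A$.
\end{thm}

The error term is best possible throughout the range. Indeed, the left side is constant while $x\sigma_\I$ crosses a suitable unit interval, and $\log(1-\Phi(x))$ then changes by $\asymp(1+x)/\sigma_\I$. In particular, the range $x=o(\sigma_\I)$ in which the two tails are asymptotically equal cannot be enlarged.

If $\I$ is symmetric about $0$ and $1/\g\le|\I|\le1/2$, then
\[\sigma_\I^2=\frac{2(p-1)}{\pi^2}\log\frac{\g|\I|}{1+|\I|\log(2+\nu)}+O(1).\]
For fixed $x$ we thus obtain the central limit theorem \cite[Theorem 1.2]{BDFL} in every stratum. Its normalization is the one for symmetric intervals, which its proof treats; for fixed $0<\alpha_1<\alpha_2<1/2$ the variance is asymptotically half as large.

The transition shows up in the tails. Suppose that $\I$ is fixed and symmetric and that $s/\g\to\alpha\in(0,2/p)$. Then $\log\g$ is replaced by $\log\g-\log\log\g$ in the variance, and the normalization of \cite{BDFL} gives the right tail asymptotics only for $x=o(\sqrt{\log\g/\log\log\g})$.

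The closest results to Theorem \ref{zeroes} are over $\mathbb Q$. Hagen and Heap \cite{HH} prove Gaussian asymptotics for the upper tail of $\log|\zeta(\frac12+it)|$ in the range corresponding to $x=o(\sigma_\I)$. Hughes \cite{Hug} finds the order of magnitude of the tails of $\arg L(\frac12+it,\chi)$ in the range corresponding to $x\le A\sigma_\I$. Like them, we use the splitting of prime sums due to Harper \cite{Har} and Radziwi\l\l{} and Soundararajan \cite{RS}, and polynomial approximations in the spirit of \cite{ABR}. For Theorem \ref{points} we adapt the conditioning device used by Fristedt \cite{Fri} for random partitions, and we add a switching argument.

\begin{rem}
We do not obtain a local limit theorem for single values of $N_\I(C_f)$. When $r\to\infty$ with $r<\sqrt M\log^2M$, we prove that $U_u\to0$ but do not find its order.
\end{rem}

\section{Basic Artin-Schreier theory}

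Constants may depend on $q$ throughout, and $c,C$ denote positive constants. The number $\pi(k)$ of primes of degree $k$ satisfies $k\pi(k)=q^k+O(q^{k/2})$. Hence a set of primes of total degree at most $n$ has $O(n/\log n)$ elements, and $\prod(1+|P|^{-1})\ll\log n$ over such a set.

Let $\mathcal F(\D)$ be the set of rational functions with polar divisor exactly $\D$. Put $\delta=\deg\D=\Delta-r$, so that $\delta\ge r$ and $\delta>\g/(p-1)$. Define
\[a_P=\frac{1-|P|^{-1}}{|P|},\qquad \wt(\D)=\prod_{P\mid\D}a_P|P|^{-\lfloor d_P/p\rfloor}.\]

\begin{lem}\label{count}
There are $pq^\Delta\wt(\D)$ covers with polar divisor $\D$. Each is represented by the same number of $f\in\mathcal F(\D)$.
\end{lem}
\begin{proof}
Let $L(\cdot)$ denote Riemann--Roch spaces. Inclusion-exclusion over the spaces $L(\D-\mathfrak E)$, with $0\le\mathfrak E\le\D$ reduced, gives $|\mathcal F(\D)|=q^{\delta+1}\prod_{P\mid\D}(1-|P|^{-1})$. Two elements define the same cover exactly when they differ by some $v^p-v$. This forces $v\in L(\sum\lfloor d_P/p\rfloor P)$, and adding $v^p-v$ for any such $v$ preserves $\mathcal F(\D)$. The map $v\mapsto v^p-v$ is $p$-to-one, and the count follows.
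\end{proof}

A random cover is therefore obtained by choosing $\D$ with probability proportional to $\wt(\D)$, and then $f\in\mathcal F(\D)$ uniformly. For $P\nmid\D$ let $\tr_Pf\in\F_p$ be the absolute trace of $f(P)$. By Hilbert's Theorem 90,
\begin{equation}\label{Nk}
N_k=q^k+1+\sum_{P\nmid\D,\ \deg P\mid k}\deg P\,\Big(p\,\one\big[\tfrac k{\deg P}\tr_Pf=0\big]-1\Big).
\end{equation}

\begin{lem}\label{equi}
Let $\g$ be large, and let $\cS$ be a set of primes not dividing $\D$, of total degree $n\le\delta/4$. For uniform $f\in\mathcal F(\D)$, the vector $(\tr_Pf)_{P\in\cS}$ takes each value with probability $p^{-|\cS|}(1+O(q^{-\delta/4}))$.
\end{lem}
\begin{proof}
Sum a non-trivial character of this vector over $L(\D-\mathfrak E)$. If $\deg(\D-\mathfrak E)\ge n-1$, evaluation at $\cS$ is surjective and the sum vanishes. Otherwise it has at most $q^n$ terms. There are $q^{o(\delta)}$ divisors $\mathfrak E$, and $|\mathcal F(\D)|=q^{\delta+o(\delta)}$. So the average of the character over $\mathcal F(\D)$ is $O(q^{-\delta/2})$. Now apply Fourier inversion, using $p^{|\cS|}\le q^{\delta/4}$.
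\end{proof}

This proves \eqref{mean} for $p\mid k$. If $p\nmid k$, adding a random constant to $f$ makes the absolute trace of $f(\alpha)$ exactly uniform at every non-pole $\alpha\in\mathbb P^1(\F_{q^k})$, which gives the other case.

\section{Large $p$-rank and the full space}

\subsection{Heuristics}
This paragraph is not used in the proofs. The weight $\wt(\D)$ penalizes only pole orders larger than $p$. When $M<0$ these can be avoided. The poles then form essentially $p-1$ large divisors, one for each order $d<p$, and a prime $P$ has odds about $(p-1)/|P|$ of lying in one of them. When $M>0$, large orders are forced. Most ways of choosing them use many different orders, each of which needs its own primes, and the small primes are used up.

\subsection{The number of covers with local conditions}

\begin{prop}\label{large}
Let $\mu=\min(e,-M)$ be sufficiently large, and let $\mathcal R\subset\cS$ be finite sets of primes. The probability that the poles in $\cS$ are exactly the elements of $\mathcal R$ is
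\[\prod_{P\in\mathcal R}\frac{p-1}{|P|}\prod_{P\in\cS}\Big(1+\frac{p-1}{|P|}\Big)^{-1}+O_\cS(1/\mu).\]
Moreover $\Prob(P\mid\D)\ll|P|^{-3/4}$ uniformly in $P$. Both statements hold for $\AS_\g$ with $\mu=\g$.
\end{prop}

\begin{proof}
The total weight of the stratum is the coefficient of $z^rt^e$ in
\[\prod_P\big(1+\omega_P(z,t)\big)=\frac{G(z,t)}{\prod_{d=1}^{p-1}(1-zt^{d-1})},\qquad
\omega_P(z,t)=a_P\sum_{p\nmid d}|P|^{-\lfloor d/p\rfloor}(zt^{d-1})^{\deg P}.\]
On a polydisc $|z|,|t|\le1+c$ we have $\omega_P\ll|P|^{-3/4}$ and
\[(1+\omega_P)\prod_{d=1}^{p-1}\big(1-(zt^{d-1}/q)^{\deg P}\big)=1+O(|P|^{-3/2}).\]
Since $\prod_P(1-(y/q)^{\deg P})=(1-y)(1-y/q)$, the function $G$ is holomorphic and bounded on this polydisc, and $G(1,1)>0$. Imposing the local conditions replaces $1+\omega_P$ by $\omega_P$ or by $1$ for $P\in\cS$. This replaces $G$ by another bounded holomorphic function $G^*$.

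Let $Q(r,e)$ be the coefficient of $z^rt^e$ in $\prod_{d<p}(1-zt^{d-1})^{-1}$. It counts the integers $n_1,\dots,n_{p-1}\ge0$ with
\[\sum(d-1)n_d=e,\qquad\sum(p-1-d)n_d=-M.\]
We claim that $Q(r,e)\asymp\mu^{p-3}$ and that for all $a,b\ge0$
\begin{equation}\label{Q}
Q(r-a,e-b)=Q(r,e)\big(1+O((1+a+b)^p/\mu)\big).
\end{equation}
For $p=3$ this is clear, since $Q=1$ when $e,-M\ge0$ and $Q=0$ otherwise. For $p\ge5$, eliminate $n_1$ and $n_{p-1}$. Then $Q$ counts the points of a coset of a fixed lattice of index $p-2$ in the polytope
\[\Big\{(n_d)_{2\le d\le p-2}\in\R_{\ge0}^{p-3}:\ \sum(d-1)n_d\le e,\ \sum(p-1-d)n_d\le-M\Big\}.\]
This polytope lies between the cubes $[0,\mu/p^2]^{p-3}$ and $[0,\mu]^{p-3}$, so $Q=\mathrm{vol}/(p-2)+O(\mu^{p-4})$. The volume is homogeneous in $(e,-M)$ and non-decreasing in each variable. This proves \eqref{Q} for $a+b\le c\mu$. For larger $a+b$, use $Q(r-a,e-b)\ll(\mu+a+b)^{p-3}$.

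The Taylor coefficients of $G^*$ decay geometrically, so by \eqref{Q} the weight we want is
\[Q(r,e)\big(G^*(1,1)+O(\sup|G^*|/\mu)\big).\]
As $\omega_P(1,1)=(p-1)/|P|$, the first statement follows. For $\mathcal R=\cS=\{P\}$ we have $\sup|G^*|\ll|P|^{-3/4}$, which gives the second.

For $\AS_\g$, put $(z,t)=(v^2,v)$ and take the coefficient of $v^\Delta$. The function $\prod_{n=2}^p(1-v^n)^{-1}$ has a pole of order $p-1$ at $v=1$ and poles of lower order elsewhere. Its coefficients are thus $c\Delta^{p-2}(1+O(1/\Delta))$, and the same argument applies.
\end{proof}

This proves Theorem \ref{points}(1). The count for the full space goes back to Lagemann \cite{Lag}; we include it because it is needed for Theorem \ref{zeroes}.

\section{The transitional strata}

Let $b=1$ and $0<t<1$, or else $b=p-1$ and $1<t<q^{1/p}$. Put
\[\omega_P=\sum_{p\nmid d}a_P|P|^{-\lfloor d/p\rfloor}t^{(d-b)\deg P}.\]
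Under a law $\Pm$, let the $d_P$ be independent. We take $d_P=0$ with probability $1/(1+\omega_P)$, and $d_P=d$ with probability the $d$-th term of $\omega_P$ divided by $1+\omega_P$.

Call $P$ \emph{exceptional} if $d_P\notin\{0,b\}$. This has probability at most $\omega_P-a_P\ll_t|P|^{-1-c(t)}$. Hence the total degree $n$ of the exceptional primes has an exponential moment. Put
\[D_P=\one[d_P>0]\,(d_P-b)\deg P,\qquad D=\sum_PD_P.\]
On the stratum, $D$ takes the value $D_0$, where $D_0=e$ if $b=1$ and $D_0=M$ if $b=p-1$. Since the stratum is non-empty, $\Pm(D=D_0)>0$.

\begin{lem}\label{model}
Let $\cS$ be a set of primes of total degree at most $r/4$, and let $\mathcal A$ be an event depending on $(d_P)_{P\in\cS}$. Then, uniformly in $t$,
\[\Prob(\mathcal A)=\Pm(\mathcal A\mid D=D_0)+O\Big(q^{-r/20}+\frac{r\,\Pm(n>r/2)}{\Pm(D=D_0)}\Big).\]
\end{lem}
\begin{proof}
For a finite set $S$ let $B_S(m)$ be the coefficient of $z^m$ in $\prod_{P\notin S}(1+a_Pz^{\deg P})$. After multiplication by $1-z$, this product is holomorphic for $|z|<\sqrt q$. Integrating over $|z|=q^{1/4}$ gives, with a constant $c_1>0$,
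\begin{equation}\label{B}
B_S(m)=c_1\prod_{P\in S}(1+a_P)^{-1}+O(2^{|S|}q^{-m/4}),\qquad 0\le B_S(m)\le B_\emptyset(m)\ll1.
\end{equation}

Specify the exceptional primes, their orders, and the $d_P$ for $P\in\cS$, subject to $D=D_0$. Let $S$ be the set of primes involved and $\D_0$ the part of the polar divisor thus specified. The $\Pm$-probability of this specification is
\[\wt(\D_0)\prod_{P\in S}(1+a_P)^{-1}\cdot t^{D_0}\prod_P\frac{1+a_P}{1+\omega_P}.\]
Its weight in the stratum is $\wt(\D_0)B_S(m)$, where $m=r-\sum_{P\mid\D_0}\deg P$.

If $n\le r/2$, then $m\ge r/4$ and $|S|=o(r)$. By \eqref{B}, the ratio of weight to probability is then a constant, independent of the specification, times $1+O(q^{-r/20})$. If $n>r/2$, the ratio is $O(r)$ times the same constant. Summing over the specifications and normalizing gives the lemma.
\end{proof}

Taking $t$ fixed, we obtain the first assertion of Theorem \ref{points}(4).

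\begin{cor}\label{cross}
Suppose that $e$ is fixed and $b=1$, or that $M$ is fixed and $b=p-1$. As $\g\to\infty$, the pole orders at any fixed finite set of primes converge in law to their distribution under $\Pm(\,\cdot\mid D=D_0)$, with error $O(\exp(-c\g))$.
\end{cor}

This law does not depend on $t$. For $e=0$ the primes are poles independently, and $U_u\to(1+q^{-u}-q^{-2u})^{-1}$.

\section{Small $p$-rank}

In this section $M>0$. For a pole $P$ write $d_P=pm_P+p-1-j_P$, with $m_P\ge0$ and $0\le j_P\le p-2$. Put $E_P=m_P\deg P$, $E=\sum E_P$ and $J=\sum j_P\deg P$. Then
\begin{equation}\label{EJ}
M=pE-J,\qquad \wt(\D)=q^{-(M+J)/p}\prod_{P\mid\D}a_P .
\end{equation}

\subsection{The range $r\ge\sqrt M\log^2M$}\label{many}
We prove Theorem \ref{points}(3), and part (2) in this range. We may assume that $M$ is large.

Use the law $\Pm$ with $b=p-1$ and $t^p=q\exp(-\beta)$, where $\beta>0$ is small. For $\deg P=k$,
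\begin{equation}\label{omega}
\omega_P=\frac{a_P\sum_{j=0}^{p-2}t^{-jk}}{1-\exp(-\beta k)}.
\end{equation}
Given that $P$ is a pole, $D_P=k(pm_P-j_P)$. Here $m_P$ is geometric with ratio $\exp(-\beta k)$, and $j_P$ is independent of it with weights $t^{-jk}$. Put $K=\log_q(1/\beta)$ and $N=1/(\beta K)$.

The expected number of poles of degree at most $K$ is $O(\log K/(\beta K^2))=o(N)$. To see this, use the bound $\pi(k)$ for $k\le K-\log_qK$ and the bound $\pi(k)\omega_P$ for the remaining $k$. The expected number with $K<k\le\beta^{-1/2}$ is asymptotic to $\sum_{k>K}1/(\beta k^2)\sim N$.

For a pole of degree at most $\beta^{-1/2}$, the moments of $\beta D_P/p$ tend uniformly to those of a standard exponential variable. For $a=1,2,3$, the primes of larger degree contribute
\[\ll\beta^{-a}\sum_{k>\beta^{-1/2}}\frac1{\beta k^2}=o(N\beta^{-a})\]
to $\sum\E|D_P|^a$. Therefore
\begin{equation}\label{momD}
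\E D\sim pN/\beta,\qquad\Var D\asymp N/\beta^2,\qquad\sum_P\E|D_P|^3\ll N/\beta^3.
\end{equation}
By continuity we may choose $\beta$ with $\E D=M$. Then
\begin{equation}\label{beta}\beta\sim\sqrt{2p/(M\log_qM)}.\end{equation}

Let $\cS$ be the set of primes of degree at most $3K/4$. Write $D=D_\cS+D'$, where $D_\cS=\sum_{P\in\cS}D_P$. Note that $\Var D_\cS\ll\beta^{-11/4}=o(\Var D)$.

\begin{lem}\label{llt}
Uniformly in $y\in\mathbb Z$,
\[\sqrt{2\pi\Var D}\ \Pm(D'=y)=\exp\Big(-\frac{(y-\E D')^2}{2\Var D}\Big)+o(1).\]
\end{lem}
\begin{proof}
By \eqref{momD} and Lyapunov's theorem, $D'$ satisfies the central limit theorem. By Fourier inversion and dominated convergence, it suffices to show for $|x|\le1/2$ that
\begin{equation}\label{cf}
|\E\exp(2\pi ixD')|\le\exp(-cx^2\Var D)+\exp(-c\beta^{-1/4}).
\end{equation}

Let $P$ have degree $k\in(K,2K]$. Then $\Pm(D_P=0)\ge1/2$, so
\[1-|\E\exp(2\pi ixD_P)|^2\ge\tfrac12\E(1-\cos2\pi xD_P).\]
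Keep only the cases $j_P=0,1$, and use $(1-\cos y)+(1-\cos(y-y'))\ge(1-\cos y')/2$. Writing $\|\cdot\|$ for the distance to $\mathbb Z$, we find that the right side is
\[\gg\omega_P\Big(\min\big(1,\|pkx\|^2/(\beta k)^2\big)+t^{-k}\|kx\|^2\Big).\]
Here $\pi(k)\omega_P\asymp N/K$ and $t^{-k}\ge\beta^{2/3}$.

If $\|y\|\le1/(4K)$, then $\|ky\|=k\|y\|$. For any $y$, one of any two consecutive $k$ has $\|ky\|\ge\|y\|/2$. Summing over $P$ thus gives
\[|\E\exp(2\pi ixD')|\le\exp\Big(-cN\big(\min(1,\|px\|^2/\beta^2)+\beta^{2/3}x^2\big)\Big).\]
Use the first term for $|x|\le1/(2p)$ and the second otherwise. This proves \eqref{cf}.
\end{proof}

It follows that $\Pm(D=M)\sim(2\pi\Var D)^{-1/2}$. It also follows that conditioning on $D=M$ multiplies the law of $(d_P)_{P\in\cS}$ by the density
\[\exp\big(-(D_\cS-\E D_\cS)^2/(2\Var D)\big)+o(1).\]
This density is bounded and tends to $1$ in probability. It still does so given $d_P=0$ for a single $P\in\cS$, since $\E D_P\ll1/\beta$.

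Next we bound the error in Lemma \ref{model}. By \eqref{omega},
\[\log\E\exp(\beta n/2)\le\sum_P\big(\exp(\beta\deg P/2)-1\big)(\omega_P-a_P)\ll1+\sum_k\frac{\exp(-\beta k/2)}k\ll\log M.\]
So the error is $O(q^{-r/20}+rM^C\exp(-\beta r/4))=O(r^{-10})$.

For fixed $u$ we conclude that $U_u\sim1/\omega_P$ with $\deg P=u$. By \eqref{omega} and \eqref{beta}, this is the formula in Theorem \ref{points}(3).

For $k\le3K/4$, the number of non-poles of degree $k$ is binomial under $\Pm$, with mean $\asymp\beta q^{2k}$. Hence all primes of degree at most $k$ are poles with probability $1-O(\beta q^{2k})$, a bound which is trivial for larger $k$. This gives part (2) and one half of the threshold in part (3).

Suppose instead that $\beta q^{2k}\to\infty$. Since the event \eqref{frozen} decreases with $k$, we may take $k\le3K/4$. The number of non-poles of degree $k$ then tends to infinity in probability. Given the behaviour of the primes of lower degree, $N_k=q^k+1$ prescribes how many of them split. By Lemma \ref{equi} this has probability $o(1)$, which completes the proof of part (3).

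For later use, Lemma \ref{model} with $\cS=\{P\}$ also gives
\begin{equation}\label{up}
\Prob(P\mid\D)\ll M^2|P|^{-1}+r^{-10}\qquad(\deg P\le r/4).
\end{equation}

\subsection{The range $r<\sqrt M\log^2M$}
We finish the proof of Theorem \ref{points}(2). We may assume that $r$ is large, so that $M\ge r^{1.9}$. Call a pole \emph{heavy} if $m_P\ge1$. Let $H(\D)$ be the number of heavy poles, and put $W=\lfloor r^{3/4}\rfloor$.

\begin{lem}\label{heavy}
We have $\Prob(H(\D)\le W/20)\ll1/r$.
\end{lem}
\begin{proof}
We drop the common factor $q^{-M/p}$ in \eqref{EJ}. In the sum of $\prod a_P$ over divisors, the poles of each order $d<p$ contribute a factor $O(r)$. Choosing one heavy pole and its order contributes a factor $O(\Delta\log r)\le M^2$. The event therefore has weight $O(r^{p-1}M^{W/10})$.

For a lower bound on the total weight, fix $W$ primes of a common degree $u$ with $q^u\ll W\log W$. Take $0\le J<p$ with $J\equiv-M\pmod p$, and put $E=(M+J)/p$. Build divisors as follows.
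\begin{itemize}
\item Each of the $W$ primes is a pole with $j_P=0$ and any $m_P\le E/(Wu)$.
\item The points $0$ and $\infty$ are poles with $j_0+j_\infty=J$ and $m_0=0$, and $m_\infty$ is chosen so that $\sum E_P=E$.
\item One further prime, of degree $r-2-Wu$, is a pole of order $p-1$.
\end{itemize}
Each of the $W$ primes contributes a factor at least $a_PM/(pWu)\ge Mr^{-1.52}\ge M^{1/5}$. Summing over the last prime gives a factor $\gg1/r$. The total weight is thus $\gg M^{W/5}/r$, and the lemma follows.
\end{proof}

\begin{lem}\label{switch}
Let $P$ have degree $k$, with $q^k\le r^{0.35}$. Let $\mathcal B$ be the event that $P\nmid\D$, that $H(\D)>W/20$ and, if $k>1$, that $\infty$ is a pole. Then $\Prob(\mathcal B)\ll kq^kW^{-1}\log r$.
\end{lem}
\begin{proof}
Let $\D\in\mathcal B$. Only $O(r^{0.7})$ primes have norm below $r^{0.7}$. So there are $\gg H(\D)^2$ pairs of distinct heavy poles $Q_1,Q_2$ with norms at least $r^{0.7}$, degrees $u_1\le u_2$, and the same value of $j$. Put $u=u_1+u_2-k$. Since $q^u\ge r^{1.05}$, at least half of the primes $Q$ of degree $u$ are not poles.

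For each such triple $(Q_1,Q_2,Q)$, form $\D'$ by deleting $Q_1,Q_2$ and inserting $Q$ and $P$, with the same value of $j$ and with
\[E_Q=u\max(1,\lfloor E_{Q_2}/u\rfloor),\qquad E_P=k\lfloor(E_{Q_1}+E_{Q_2}-E_Q)/k\rfloor.\]
Here $E_P\ge0$ because $u\le E_{Q_1}+E_{Q_2}$. The remainder $E_{Q_1}+E_{Q_2}-E_Q-E_P$ lies in $[0,k)$; if it is non-zero, add it to $m_\infty$. This preserves $r$, $E$ and $J$. Hence $\D'$ lies in the same stratum, and $\wt(\D')\asymp\wt(\D)$ by \eqref{EJ}. Also $Q$ is heavy in $\D'$, and $H(\D')\le H(\D)+1$.

Send mass $\wt(\D)/(H(\D)^2\pi(u))$ from $\D$ to $\D'$ for each triple. Each $\D\in\mathcal B$ sends mass $\gg\wt(\D)$ in total.

To recover $\D$ and the triple from $\D'$, we choose the heavy pole $Q$, the degree $u_1$, the primes $Q_1,Q_2$, the remainder, and $E_{Q_2}$. The last of these is a multiple of $u_2$ at distance less than $u\le2u_2$ from $E_Q$, so it has at most four values. Since $\pi(u_1)\pi(u_2)/\pi(u)\ll q^k/u_1$, the mass received by $\D'$ is
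\[\ll\wt(\D')\,\frac kW\sum_{u_1\le r}\frac{q^k}{u_1}.\]
Comparing the total mass sent with the total mass received proves the lemma.
\end{proof}

Now use Lemma \ref{heavy}, and sum Lemma \ref{switch} over all primes of degree at most $k$, including $\infty$. Some such prime fails to be a pole with probability $O(q^{2k}r^{-0.7})$. This bound is trivial if $q^k>r^{0.35}$, so Theorem \ref{points}(2) is proved.

\subsection{Bounded $p$-rank}

\begin{prop}\label{bounded}
Fix $r$ and $M\bmod p$. Up to an error $O_r(1/\g)$, the set of poles has the largest possible cardinality among sets of primes of total degree $r$, and such a set $\cS$ occurs with probability proportional to
\[\prod_{P\in\cS}\frac{a_P}{\deg P}\sum_{\substack{(j_P)\in\{0,\dots,p-2\}^\cS\\ J\equiv-M\ (\mathrm{mod}\ p)}}q^{-J/p}.\]
For $r\le q+1$ this is the uniform law on $r$-element subsets of $\mathbb P^1(\F_q)$.
\end{prop}
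\begin{proof}
The case $r=1$ is clear. For $r\ge2$, a set of largest cardinality contains at least two rational points. Otherwise we could replace a non-rational prime by two unused rational points, and restore the total degree by enlarging a prime of largest degree. In particular, the displayed sum is positive for every such set.

For a given set $\cS$ and given $j_P$, the equation $\sum m_P\deg P=(M+J)/p$ has $O_r(M^{|\cS|-1})$ solutions. If $\cS$ contains a rational point and $p\mid M+J$, the number of solutions is
\[\frac{(M/p)^{|\cS|-1}}{(|\cS|-1)!\prod_{P\in\cS}\deg P}\big(1+O_r(1/M)\big).\]
Now use \eqref{EJ}.
\end{proof}

Together with \eqref{mean}, this completes the proof of Theorem \ref{points}.

\section{Beurling--Selberg functions and set-up for the zeroes}

Until Lemma \ref{theta} we fix an arbitrary polar divisor $\D$ of large genus. We write $\langle\cdot\rangle$ and $\Prob_\D$ for the average and the probability over $\mathcal F(\D)$. From now on $\E$ and $\Pm$ refer to the model in which the $\tr_Pf$, for $P\nmid\D$, are independent and uniform. Put
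\[x_P=p\,\one[\tr_Pf=0]-1,\qquad z_k=-\Big(\frac k{(p-1)q^k}\Big)^{1/2}\sum_{P\nmid\D,\ \deg P=k}x_P.\]
In the model the $z_k$ are independent and centered, with variance
\[v_k=kq^{-k}\,\#\{P\nmid\D:\deg P=k\}\le2.\]

A \emph{form of level $j$} is a real combination $\ell=\sum_{k\le2^j}c_kz_k$. Let $\|\ell\|_2$ be the Euclidean norm of $(c_k)$. By Hoeffding's inequality,
\begin{equation}\label{subg}\E\exp(y\ell)\le\exp(Cy^2\|\ell\|_2^2)\qquad(y\in\R).\end{equation}
For $i\ge0$, \emph{block $i$} is the range $2^{i-1}<k\le2^i$. Let $\|\ell\|_*$ be the sum of the Euclidean norms of the restrictions of $\ell$ to the blocks.

With $\kappa=\sqrt{p-1}/\pi$, define
\[X=\frac{N_\I(C_f)-2\g|\I|}\kappa,\qquad W_j=\sum_{k\le2^j}w_kz_k,\qquad A_j=\frac\g{2^j},\qquad L_j=A_j^{3/4}.\]
In particular $W_{-1}=0$.

\begin{lem}\label{sandwich}
For $1\le2^j\le\g$ there are forms $R_j^\pm$ of level $j$, with $\|R_j^\pm\|_*\ll1$, such that
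\[W_j+R_j^--CA_j\le X\le W_j+R_j^++CA_j .\]
\end{lem}
\begin{proof}
The Beurling--Selberg polynomials \cite[Chapter 1]{Mon} are real trigonometric polynomials $I^-\le\one_\I\le I^+$ of degree at most $2^j$. Each of their Fourier coefficients is within $1/(2^j+1)$ of the corresponding coefficient of $\one_\I$. The sums $t_k=\sum_n\exp(2\pi ik\theta_n)=-q^{-k/2}(N_k-q^k-1)$ are real, so
\[\sum_nI^\pm(\theta_n)=2\g|\I|+O(A_j)+\sum_{k\le2^j}\Big(\frac{w_k}{\pi\sqrt k}+\eta_k^\pm\Big)t_k,\qquad\eta_k^\pm\ll2^{-j}.\]
By \eqref{Nk}, and since $p$ is odd,
\[t_k=\sqrt{(p-1)k}\,z_k+\one[2\mid k]\,q^{-k/4}\sqrt{(p-1)k/2}\,z_{k/2}+O(q^{-k/6}).\]
The first term gives $\kappa W_j$ plus a form of norm $O(2^{i-j})$ on block $i$. The second gives a form with coefficients $O(q^{-k/2})$. The third contributes $O(1)$.
\end{proof}

\section{Moments}

\begin{lem}\label{moments}
There is $c_0>0$ with the following property. If $\ell_1,\dots,\ell_n$ are forms of levels $j_1,\dots,j_n$, with $\|\ell_i\|_2\le1$ and $\sum2^{j_i}\le c_0\g$, then
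\[\langle\ell_1\cdots\ell_n\rangle=\E(\ell_1\cdots\ell_n)+O(\exp(-c_0\g)).\]
\end{lem}
\begin{proof}
Expand the product into monomials in the $x_P$. The supremum norms of the terms add up to at most $C^{c_0\g}$, and each term involves primes of total degree at most $c_0\g$. Apply Lemma \ref{equi}, with $c_0$ small.
\end{proof}

We now pass from moments to more general functions, with a relative error. Call a positive function $F$ on $\R^n$ \emph{$T$-regular} if $|\log F(y)-\log F(y')|\le T\sum|y_i-y_i'|$ for all $y,y'$.

\begin{prop}\label{transfer}
Fix $T\ge1$, and let $A_j$ be sufficiently large in terms of $T$. For $0\le i\le j$ let $\xi_i$ be a form supported on block $i$, with $\|\xi_i\|_2\le T$. Let $F=F(\xi_0,\dots,\xi_j)$ be $T$-regular, and let $\cG$ be the event that $|\xi_i|\le L_i$ for all $i$. Then, with constants depending on $T$:
\begin{enumerate}
\item[(a)] $\langle F\one_\cG\rangle=(1+O(A_j^{-c}))\,\E F$.
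\item[(b)] If $\ell$ has level $j$ and $\|\ell\|_*\le T$, then for each fixed $y>0$,
\[\langle F\one_\cG\one_{|\ell|>L_j}\rangle\ll_y\exp(-yA_j)\,\E F.\]
\end{enumerate}
\end{prop}

\begin{proof}
We first treat a single coordinate $i$. Let $m_i$ be an even integer within $2$ of $A_i^{7/8}$, and put
\[h=A_i^{-1/10},\qquad\Lambda=A_i^{1/3},\qquad x_0=\frac{\log A_i}{10T},\qquad\varepsilon_i=A_i^{-1/(40T)}.\]
For integers $n$ with $|nh|\le x_0$, let $\phi_n(x)=\max(0,1-|x/h-n|)$. These functions add up to $1$ on $|x|\le x_0-1$, and to at most $1$ everywhere.

Convolve $\phi_n$ with the probability density proportional to $(\sin(\Lambda x/4)/x)^4$. This changes it by $O(1/(h\Lambda))$ uniformly. By Bernstein's inequality, the $l$-th derivative of the result is bounded by $\Lambda^l$. Let $U_n^\pm$ be its Taylor polynomial of degree $m_i-1$ at $0$, plus or minus $C/(h\Lambda)+(\Lambda x)^{m_i}/m_i!$. Then $U_n^-\le\phi_n\le U_n^+$ on $\R$, and \eqref{subg} gives
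\[\E(U_n^+-U_n^-)(\xi_i)\ll A_i^{-7/30}.\]

Let $\cosh_m$ denote the Taylor polynomial of $\cosh$ of degree $m$, and put
\[U^+_\infty(x)=4\exp(1-x_0)\cosh_{m_i}((T+1)x).\]
This is positive, it is at least $\exp(T|x|)$ for $x_0-1\le|x|\le L_i$, and $\E U^+_\infty(\xi_i)\ll\varepsilon_i$. For a $T$-regular function $F_1$ of one variable we therefore have
\begin{equation}\label{onevar}
\exp(-Th)\sum_nF_1(nh)\phi_n(x)\le F_1(x)\one_{|x|\le L_i}\le\exp(Th)\sum_nF_1(nh)U_n^+(x)+F_1(0)U^+_\infty(x).
\end{equation}
By \eqref{subg}, $\E F_1(\xi_i)\asymp F_1(0)$, and the event $|\xi_i|>x_0-1$ contributes $O(\varepsilon_iF_1(0))$ to this mean. Also $\sum_nF_1(nh)\ll F_1(0)A_i^{1/5}\log A_i$. Hence
\begin{equation}\label{onemean}
\begin{split}
\sum_nF_1(nh)\,\E U_n^+(\xi_i)&=(1+O(\varepsilon_i))\,\E F_1(\xi_i),\\
\sum_nF_1(nh)\,\E(U_n^+-U_n^-)(\xi_i)&\ll\varepsilon_i\,\E F_1(\xi_i).
\end{split}
\end{equation}

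Apply \eqref{onevar} in each coordinate. In the lower bound, also use the inequality
\[\prod_i\phi_{n_i}\ge\prod_iU^+_{n_i}-\sum_i(U^+_{n_i}-U^-_{n_i})\prod_{i'\ne i}U^+_{n_{i'}},\]
which is familiar from the Brun--Hooley sieve. This places $F\one_\cG$ between two polynomials of degree at most $m_i$ in $\xi_i$.

In the model the $\xi_i$ are independent, and a positive average in one variable preserves regularity in the others. So \eqref{onemean} can be applied one coordinate at a time. It shows that both polynomials have expectation $(1+O(\sum_i\varepsilon_i))\E F$, and $\sum_i\varepsilon_i\ll\varepsilon_j$.

We have $\sum m_i2^i\ll\g A_j^{-1/8}$, which is at most $c_0\g/2$ for large $A_j$. In the variables $\xi_i/T$, the absolute values of the coefficients of either polynomial add up to at most $F(0)\exp(O(\g^{1/3}))$. Moreover $\E F\ge F(0)C^{-j-1}$. By Lemma \ref{moments}, replacing $\E$ by $\langle\cdot\rangle$ costs $O(\exp(-c_0\g/2)\E F)$. This proves (a).

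For (b), put $a=\lfloor c_0A_j/4\rfloor$. We claim that
\[\langle F\one_\cG\ell^{2a}\rangle\le(Ca)^a\,\E F.\]
By Minkowski's inequality we may assume that $\ell$ is supported on one block $i$ and that $\|\ell\|_2=1$. In coordinate $i$ use the majorant $4F_1(0)\cosh_{m_i}(Tx)$, and in the other coordinates use \eqref{onevar}. Multiply by $\ell^{2a}$. Lemma \ref{moments} still applies, because $2a\cdot2^j\le c_0\g/2$. In the model, block $i$ contributes at most $4\E(\cosh(T\xi_i)\ell^{2a})\le(Ca)^a$, by Cauchy--Schwarz and \eqref{subg}. The other blocks contribute $O(\E F)$ as before, which proves the claim.

Markov's inequality now bounds the left side of (b) by $(CA_j^{-1/2})^a\,\E F$, which suffices.
\end{proof}

\section{The distribution of zeroes}

Put $\sigma=\sigma_\I/\kappa$, which we assume to be large. After changing $A$, it suffices to estimate $\Prob(X\ge V)$ for $0\le V\le A\sigma^2$. The argument for $-X$ is the same with all forms negated. Constants may now depend on $A$. Define
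\[\varphi(V)=\frac1\sigma\exp\Big(-\frac{V^2}{2\sigma^2}\Big),\qquad\Theta=\sigma^2-\sum_{k\le\g}v_kw_k^2,\qquad B=(1+|\Theta|)\exp\big((A+1)^2\max(0,-\Theta)\big).\]

Let $a=A+3$ and $\xi_j=W_j-W_{j-1}$. Choose $T\ge4a$ larger than the bound for $\|R_j^\pm\|_*$ in Lemma \ref{sandwich}. Let $j_*$ be the largest index for which $A_{j_*}$ exceeds a large constant. We take this constant so large that Proposition \ref{transfer} applies for all $j\le j_*$, with the left side of (a) at least $\frac34\E F$ and the left side of (b) at most $\frac14\E F$.

\subsection{The independent model}

\begin{lem}\label{tilt}
For $0\le V\le(A+1)\sigma^2$ and $-1\le j\le j_*$,
\begin{align}
\E\exp(-(a-1)|W_j-V|)&\ll B\varphi(V)\log A_j,\label{m1}\\
\Pm(W_{j_*}\ge V)&=1-\Phi(V/\sigma)+O(B\varphi(V)).\label{m2}
\end{align}
If $\Theta=O(1)$, then also $\E\exp(-a|W_{j_*}-V|)\gg\varphi(V)$.
\end{lem}
\begin{proof}
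We use Cram\'er's change of measure. Put $\lambda=V/\sigma^2$ and $\Theta_j=\sigma^2-\Var W_j$, so that $0\le\Theta_j-\Theta\ll\log A_j$. The variable $W_j$ is a sum of independent centered terms of size $O(|P|^{-1/2})$, and $\sum_P|P|^{-3/2}$ converges. Hence
\[\Gamma:=\exp(-\lambda^2\sigma^2/2)\,\E\exp(\lambda W_j)=\exp\big(-\lambda^2\Theta_j/2+O(\lambda^3)\big).\]

Under the law $\widetilde\Pm$ with density proportional to $\exp(\lambda W_j)$, the terms remain independent. The variable $Y=W_j-V$ then has mean $O(1+|\Theta_j|)$ and variance $\sigma^2+O(1+|\Theta_j|)$. The Berry--Esseen theorem gives
\begin{equation}\label{BE}\sup_y\big|\widetilde\Pm(Y\le y)-\Phi(y/\sigma)\big|\ll(1+|\Theta_j|)/\sigma,\end{equation}
this being trivial if $|\Theta_j|\ge\sigma$. For any bounded $\psi$,
\[\E\psi(Y)=\Gamma\sigma\varphi(V)\,\widetilde\E\big(\exp(-\lambda Y)\psi(Y)\big).\]

By \eqref{BE}, unit intervals have $\widetilde\Pm$-probability $O((1+|\Theta_j|)/\sigma)$. Since $a-1\ge\lambda+1$, this gives \eqref{m1}. If $\Theta_j=O(1)$, then $\widetilde\Pm(|Y|\le C)\gg1/\sigma$ for large $C$, which gives the lower bound.

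For \eqref{m2}, the function $\exp(-\lambda y)\one_{y\ge0}$ has total variation at most $2$. Thus \eqref{BE} yields $\Pm(W_{j_*}\ge V)=\Gamma(1-\Phi(V/\sigma))+O(B\varphi(V))$. Finally, $\Gamma-1\ll\lambda^2B$ and $\lambda(1-\Phi(V/\sigma))\le\varphi(V)$.
\end{proof}

\subsection{A fixed polar divisor}

\begin{prop}\label{fixed}
For every $\D$ and $0\le V\le A\sigma^2$,
\[\Prob_\D(X\ge V)=1-\Phi(V/\sigma)+O(B\varphi(V)).\]
If $\Theta=O(1)$, then also $\Prob_\D(X\ge V)\gg\varphi(V)$.
\end{prop}

\begin{proof}
Let $h(y)=(1+\exp(-ay))^{-1}$, so that $|h(y)-\one_{y\ge0}|\le\exp(-a|y|)$ and $h'(y)\le a\exp(-a|y|)$. Let $\cG_j$ be the event that $|\xi_i|\le L_i$ for all $i\le j$. Let $\tau$ be the largest $j\le j_*$ for which $\cG_j$ holds. Let $\tau'\le\tau$ be the largest $j$ for which, in addition, $|R_i^\pm|\le L_i$ for all $i\le j$. Since $z_1$ is bounded, $\tau'\ge0$.

\emph{Step 1: smoothing.} By Lemma \ref{sandwich}, both $X$ and $W_\tau$ are within $O(A_{\tau'})$ of $W_{\tau'}$. Therefore
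\[|\one_{X\ge V}-h(W_\tau-V)|\le\exp\big(CA_{\tau'}-a|W_{\tau'}-V|\big).\]
If $\tau'=j<j_*$, then $\cG_j$ holds and one of $|\xi_{j+1}|$, $|R_{j+1}^\pm|$ exceeds $L_{j+1}$. Apply Proposition \ref{transfer}(b) at level $j+1$, with $F=\exp(-a|W_j-V|)$ and the zero form in the last block. By \eqref{m1}, this event contributes $O(\exp(-A_j)B\varphi(V))$ to the average. By part (a), the event $\tau'=j_*$ contributes $O(B\varphi(V))$. Hence
\[\Prob_\D(X\ge V)=\langle h(W_\tau-V)\rangle+O(B\varphi(V)).\]

\emph{Step 2: telescoping.} We have
\[h(W_\tau-V)=h(-V)+\sum_{j=0}^{j_*}\one_{\cG_j}H_j,\qquad H_j=h(W_j-V)-h(W_{j-1}-V).\]
Put $F_j=\exp(-a|W_{j-1}-V|+a|\xi_j|)$. Then $|H_j|\le F_j$, and the partial derivatives of $H_j$ in $\xi_0,\dots,\xi_j$ are at most $2aF_j$ in absolute value. So $F_j$ and $2F_j+H_j$ are both $4a$-regular. Applying Proposition \ref{transfer}(a) to each of them, and using \eqref{subg} and \eqref{m1}, we get
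\[\langle\one_{\cG_j}H_j\rangle-\E H_j\ll A_j^{-c}\,\E F_j\ll A_j^{-c}(\log A_j)B\varphi(V).\]
These errors add up to $O(B\varphi(V))$, and the main terms telescope to $\E h(W_{j_*}-V)$. The first assertion now follows from \eqref{m1} and \eqref{m2}.

\emph{Step 3: the lower bound.} Let $\Theta=O(1)$. Put $V'=V+C_1$ and $F=\exp(-a|W_{j_*}-V'|)$. On the event $\cG'=\cG_{j_*}\cap\{|R^-_{j_*}|\le L_{j_*}\}$ we have $X\ge W_{j_*}-C_0$ for a constant $C_0$. By the choice of $j_*$ and Lemma \ref{tilt},
\[\langle F\one_{\cG'}\rangle\ge\tfrac12\E F\gg\varphi(V').\]
The part of this average on which $X<V$ is at most
\[\exp(C_0-C_1)\,\big\langle\exp(-(a-1)|W_{j_*}-V'|)\one_{\cG_{j_*}}\big\rangle\ll\exp(C_0-C_1)\varphi(V').\]
Take $C_1$ to be a large constant. Since $F\le1$, we obtain $\Prob_\D(X\ge V)\gg\varphi(V')\gg\varphi(V)$.
\end{proof}

\subsection{Averaging over the family}

\begin{lem}\label{theta}
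The average of $B$ over any stratum, or over $\AS_\g$, is $O(1)$.
\end{lem}
\begin{proof}
Put $k_0=\log(2+\nu)$. We have $w_k^2\le4/k$, and the degrees between $k_0$ and $Ck_0$ contribute $O(1)$ to $\Theta$. So \eqref{sigma} gives, for any fixed large $C$,
\[-O(1)-8\sum_{k\le k_0,\ v_k\ne0}\frac1k\le\Theta\le O(1)+4\rho,\qquad\rho=\sum_{P\mid\D,\ \deg P>Ck_0}\frac1{|P|}.\]

We always have $\Theta\ge-O(1)-8\log(1+k_0)$. If $\nu$ is large, Theorem \ref{points}(2) shows that with probability $1-O(\nu^{-1/4})$ we have $v_k=0$ whenever $q^k\le\nu^{1/8}$. In that case $\Theta\ge-O(1)$. So the divisors with $\Theta<0$ contribute $O(1)$, and it remains to bound the average of $\rho$.

For $\AS_\g$, and for strata with $\min(e,-M)$ large, use Proposition \ref{large}. If $e$ or $|M|$ is bounded, Lemma \ref{model} with fixed $t$ gives $\Prob(P\mid\D)\ll|P|^{-1}+r^{-10}$ for $\deg P\le r/4$. If $M$ is large and $r\ge\sqrt M\log^2M$, use \eqref{up} together with $M\le\nu^2$. In the last two cases, at most four poles have degree above $r/4$.

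In the remaining case, $M$ is large and $r<\sqrt M\log^2M$, so $\nu=r$. Then $\rho\le1$, because there are at most $r$ poles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeroes}]
By Lemma \ref{count} we may average Proposition \ref{fixed} over $\D$. By Lemma \ref{theta} and Markov's inequality, $\Theta=O(1)$ with probability at least $1/2$. With $V=x\sigma$, we obtain
\[\Prob(X\ge V)=1-\Phi(x)+O(\varphi(V))\qquad\text{and}\qquad\Prob(X\ge V)\gg\varphi(V).\]
Now $\varphi(V)\asymp(1-\Phi(x))(1+x)/\sigma$. If $(1+x)/\sigma$ is below a small constant, the first estimate is the theorem. Otherwise the two estimates together give $\Prob(X\ge V)\asymp1-\Phi(x)$, which is the theorem in that range.
\end{proof}

\end{document}
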